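\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Eis}{\mathcal{E}}
\newcommand{\Hur}{\mathfrak{O}}
\newcommand{\Pid}{\mathfrak{P}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\qn}{\mathbf{n}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\bs}{\backslash}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Nilmanifolds that bound complex hyperbolic $2$-manifolds}
\author{Claude}
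\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $3$-dimensional nilmanifold of Euler number $e$ can be the cusp cross-section of a one-cusped complex hyperbolic $2$-manifold only if $e$ is divisible by four, and only the odd multiples of twelve were known to occur. This paper realizes every odd multiple of four, including the smallest possible value $e=4$, and every multiple of twelve. As a consequence, the geometric bounding problem for nilmanifolds is solved completely for lattices that lift to $\SU(2,1)$: the Euler numbers that occur are exactly the multiples of twelve.
\end{abstract}

\section{Introduction}

The main results and their background are in \S\ref{ssec:Main}. A more precise statement and the ideas behind it are in \S\ref{ssec:Tech}, and \S\ref{ssec:Open} records what is left open.

\subsection{The main results, history, and context}\label{ssec:Main}

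For $e\ge1$, let $N_e$ be the nilmanifold of Euler number $e$, that is, the orientable circle bundle over the $2$-torus with Euler number $\pm e$. Say that $N_e$ \emph{bounds geometrically} if it is the cusp cross-section of a finite volume manifold $\Gamma\bs\B^2$ with exactly one cusp, where $\Gamma<\PU(2,1)$. The main result of this paper is the following.

\begin{thm}\label{thm:Main}
The nilmanifold $N_e$ bounds geometrically whenever $e\equiv4\pmod 8$ or $e\equiv0\pmod{12}$.
\end{thm}

Geometric bounding goes back to Long and Reid \cite{LongReid}, who found flat $3$-manifolds that are not cross-sections of one-cusped real hyperbolic manifolds. The restriction to one cusp is the whole difficulty, since McReynolds showed that each $N_e$ appears as one of the cusps of some complex hyperbolic manifold \cite{McR1,McR2}. The first one-cusped complex hyperbolic $2$-manifolds were found by Deraux with a computer \cite{Deraux}. Deraux and Stover \cite{DS} then gave a geometric construction, proving that $N_e$ bounds geometrically when $e$ is an odd multiple of twelve. They also showed that $e$ must be divisible by four, and asked whether all multiples of four occur.

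By Theorem \ref{thm:Main}, their necessary condition cannot be improved to divisibility by any larger integer, and the odd part of $e$ is unconstrained. There is nevertheless a reason that twelve appears. It is the exact answer under a natural hypothesis on the lattice.

\begin{thm}\label{thm:SU}
There is a one-cusped complex hyperbolic $2$-manifold with cusp cross-section $N_e$ whose fundamental group lifts to $\SU(2,1)$ if and only if $e$ is divisible by twelve.
\end{thm}

In particular, an example with Euler number prime to three must come from a lattice that does not lift to $\SU(2,1)$.

\subsection{The main technical result}\label{ssec:Tech}

Both theorems rest on the following constructions. Recall that a complex hyperbolic $2$-manifold $M$ of holomorphic sectional curvature $-1$ has volume $\frac{8\pi^2}{3}\chi(M)$.

\begin{thm}\label{thm:Tech}
\leavevmode
\begin{enumerate}
\item For each odd $m\ge1$ there is a one-cusped complex hyperbolic $2$-manifold with cusp cross-section $N_{4m}$ and Euler characteristic $16m^3$.
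\item For each $d\ge1$ there is a one-cusped complex hyperbolic $2$-manifold with cusp cross-section $N_{12d}$ whose fundamental group lifts to $\SU(2,1)$. Its Euler characteristic is $6d$ or $24d$ according as the $2$-adic valuation of $d$ is even or odd.
\end{enumerate}
\end{thm}

The manifold with cross-section $N_4$ is built in \S\ref{sec:Four}. It is the quotient of a fiber product of four double covers of $\C$ by a crystallographic group with quaternion point group, and it is commensurable with Hirzebruch's ball quotient \cite{Hirzebruch}.

Deraux and Stover multiply Euler numbers by pulling back covers of an elliptic curve. Part (1) uses a Heisenberg quotient of the lattice instead. In \S\ref{sec:Odd} this gives one-cusped covers of degree $m^3$ that unwrap the torus in the cusp $m^2$ times and the circle fiber $m$ times. The key point is that the quaternion group acts on the center of the Heisenberg group by a nontrivial character, which forces its invariant planes to be isotropic. Part (2) is proved in \S\ref{sec:Twelve} with a different orbifold, modeled on a bielliptic surface.

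Several ingredients have precedents. Two-step nilpotent quotients of complex hyperbolic lattices were used by Stover and Toledo to study central extensions \cite{StoverToledo}. Closely related double covers of abelian surfaces appear in work of Rito, Roulleau, and Sarti \cite{RRS}. Bielliptic ball quotients are due to Di Cerbo and Stover \cite{DCS}. The orbifold in \S\ref{sec:Twelve} is commensurable with the Deligne--Mostow orbifold of weights $(2,2,2,3,3)/6$ \cite{DM}, and the alternating group used there also plays a central role in \cite{DS}.

\subsection{What remains}\label{ssec:Open}

The question of Deraux and Stover is not answered in full. Of the six residue classes modulo $24$ that are divisible by four, \cite{DS} realizes the class of $12$, and Theorem \ref{thm:Main} realizes $0$, $4$, $12$, and $20$. This paper does not decide whether $N_e$ bounds geometrically for $e\equiv8,16\pmod{24}$. Theorem \ref{thm:SU} shows only that a lattice lifting to $\SU(2,1)$ cannot realize those cases.

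\section{Background}\label{sec:Background}

Uniformization will come from the following theorem of Kobayashi \cite[Thm.\ 2]{Kobayashi}; see also \cite[Thm.\ 3.1]{TianYau}.

\begin{thm}\label{thm:Kob}
Let $X$ be a smooth projective surface and $D$ a disjoint union of smooth curves of genus one on $X$. Suppose that $K_X+D$ is nef and big, that it has positive degree on every irreducible curve not contained in $D$, and that $(K_X+D)^2=3\chi(X\ssm D)$. Then $X\ssm D$ is a complex hyperbolic manifold of finite volume.
\end{thm}

The cusp at a component of $D$ with self-intersection $-e$ has cross-section $N_e$. Conversely, a one-cusped manifold $M$ with cross-section $N_e$ has a smooth projective toroidal compactification $X=M\cup E$, where $E$ has genus one, $E^2=-e$, and $(K_X+E)^2=3\chi(X)$. As observed in \cite[\S2]{DS}, adjunction and Noether's formula then give
\begin{equation}\label{eq:Noether}
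e=4\chi(X)-12\chi(\mathcal O_X).
\end{equation}

The canonical bundle of $\B^2$ is the cube of the tautological bundle. Lifts of $\pi_1(M)$ to $\SU(2,1)$ therefore correspond to cube roots of $K_M$, and a lift exists exactly when $c_1(K_M)$ is divisible by three in $H^2(M,\Z)$.

\begin{lem}\label{lem:Twelve}
If $M$ is one-cusped with cross-section $N_e$ and $\pi_1(M)$ lifts to $\SU(2,1)$, then $e$ is divisible by twelve.
\end{lem}

\begin{proof}
The kernel of $H^2(X,\Z)\to H^2(M,\Z)$ is generated by $E$, and its cokernel embeds in the torsion-free group $H^1(E,\Z)$. Hence $K_X+E=3a+bE$ for some $a\in H^2(X,\Z)$ and $b\in\Z$. Since $(K_X+E)\cdot E=0$, one has $3a\cdot E=be$, and so
\[
3\chi(X)=(K_X+E)^2=9a^2+b^2e.
\]
If $3\nmid e$, then $3\mid b$, so $3\mid\chi(X)$. This contradicts \eqref{eq:Noether}. Thus $3\mid e$, and $4\mid e$ by \eqref{eq:Noether}.
\end{proof}

Let $\Gamma$ be the fundamental group of an orbifold with one end, and let $P$ be the fundamental group of that end. The cover associated with a finite $\Gamma$-set has one end exactly when $P$ acts transitively, and the fundamental group of its end is then a point stabilizer in $P$. The cover is a manifold exactly when all local groups of the orbifold act freely. If $P$ is transitive on two sets of coprime cardinality, then it is transitive on their product.

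Write $e(N)=e$ when $N\cong\pi_1(N_e)$. Euler numbers in covers are computed as follows.

\begin{lem}\label{lem:Euler}
Let $N\cong\pi_1(N_e)$ have center $Z$. If $N'<N$ has finite index and $w=[Z:Z\cap N']$, then $e(N')=e\,[N:N']/w^2$. If $N'$ and $N''$ have coprime indices in $N$, then $e(N'\cap N'')=e(N')\,e(N'')/e$.
\end{lem}

\begin{proof}
The cover of circle bundles has degree $w$ on the fiber and degree $t=[N:N']/w$ on the base, so it multiplies the Euler number by $t/w$. For subgroups of coprime index, both the index and $w$ multiply under intersection.
\end{proof}

Throughout, $\omega=\exp(2\pi i/3)$ and $\Eis=\Z[\omega]$.

\section{Construction of the example with Euler number four}\label{sec:Four}

An orbifold $\mathcal Y$ with one end is defined in \S\ref{ssec:Arr}. It is identified with a quotient of Hirzebruch's surface in \S\ref{ssec:Hirz}, and the manifold cover with cross-section $N_4$ is built in \S\ref{ssec:Fiber}.

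\subsection{An arrangement of lines}\label{ssec:Arr}

Let $\HH$ be Hamilton's quaternions with the usual dot product. Set
\[
\qn=\qi+\qj+\qk,\qquad \zeta=(-1+\qn)/2,\qquad Q=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}.
\]
Identify $\HH$ with $\C^2$ by letting $\omega$ act as right multiplication by $\zeta$. Left multiplication by $Q$ is then complex linear, irreducible, and of determinant one.

The Hurwitz order is $\Hur=\Z[\zeta]\oplus\qi\Z[\zeta]$. Its elements of even norm form a two-sided ideal $\Pid$, which is generated on either side by any element of norm two. Recall that $\Hur/\Pid$ is a field with four elements, that $Q\subset1+\Pid$, and that $\lambda\cdot\mu\in\Z$ for $\lambda\in\Pid$ and $\mu\in\Hur$. The nonzero classes in $\Pid/2\Hur$ are those of $1+\qi$, $1+\qj$, and $1+\qk$.

The map
\[
p(a+b\qi+c\qj+d\qk)=b+c\omega^2+d\omega=(b-c)+(d-c)\omega
\]
is complex linear. Its kernel is the complex line through $1$, and $p(\Hur)=p(\Pid)=\Eis$. Let $(q_1,\dots,q_4)=(1,\qi,\qj,\qk)$, set $p_r(y)=p(q_ry)$, and consider the arrangement of lines
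\[
\mathcal A=\bigcup_{r=1}^4p_r^{-1}(\Eis).
\]
Since $p(\qi)$, $p(\qj)$, and $p(\qk)$ are units, $(p_r,p_s)$ maps $\Hur$ isomorphically onto $\Eis^2$ whenever $r\ne s$. Thus four lines of $\mathcal A$ pass through each point of $\Hur$, and there are no other intersections.

Give $\HH\ssm\Hur$ the orbifold structure with weight two along $\mathcal A$, and let $\mathcal Y$ be its quotient by the affine group $\Hur\rtimes Q$. Then $\mathcal Y$ has one end. Let $\Gamma$ be its orbifold fundamental group and $P$ the group of the end.

\subsection{Hirzebruch's surface}\label{ssec:Hirz}

The Weierstrass function $\sigma$ of the lattice $\Eis$ is odd and satisfies
\[
\sigma(t+u)=(-1)^{|u|^2}\exp\!\Big(\tfrac{2\pi}{\sqrt3}\,\bar u\,(t+u/2)\Big)\sigma(t),\qquad u\in\Eis .
\]
Define $\Theta(y)=\prod_r\sigma(p_r(y))$, which has divisor $\mathcal A$. An element of $Q$ permutes the $p_r$ with an even number of sign changes, so $\Theta$ is $Q$-invariant.

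The Hermitian form $h(y,y')=\frac{2}{\sqrt3}\sum_rp_r(y)\overline{p_r(y')}$ is also $Q$-invariant. It is therefore a multiple of the standard form, and evaluation at $1$ gives $h(y,y)=2\sqrt3\,|y|^2$. Consequently, for $\lambda,\mu\in\Hur$,
\[
\Theta(y+\lambda)=(-1)^{|\lambda|^2}\exp\big(\pi h(y+\lambda/2,\lambda)\big)\Theta(y)
\]
and
\[
b(\lambda,\mu):=\operatorname{Im}h(\lambda,\mu)=2\lambda\cdot(\mu\qn)=2\lambda\cdot\mu+4\lambda\cdot(\mu\zeta).
\]

Let $W$ be the surface $w^2=\Theta(y)$, and let $W^*$ be the part lying over $\HH\ssm\Hur$. The group $Q$ acts on $W$ by $(y,w)\mapsto(qy,w)$. The lifts of translations by $\Hur$ form the group $H$ of maps
\[
[\lambda,\eta](y,w)=\Big(y+\lambda,\ \eta\exp\big(\tfrac\pi2h(y+\lambda/2,\lambda)\big)w\Big),\qquad\eta^2=(-1)^{|\lambda|^2}.
\]
They satisfy
\[
[\lambda,\eta][\mu,\eta']=\big[\lambda+\mu,\ i^{\,b(\mu,\lambda)}\eta\eta'\big],\qquad q[\lambda,\eta]q^{-1}=[q\lambda,\eta].
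\]
By construction, $\mathcal Y$ is the quotient of $W^*$ by $H\rtimes Q$. Define
\[
K=\Big\{\big[\lambda,(-1)^{|\lambda|^2/2}\big]:\lambda\in\Pid\Big\}.
\]

\begin{lem}\label{lem:Quaternion}
The set $K$ is a subgroup of $H$, and $K\rtimes Q$ is normal in $H\rtimes Q$. The quotient $G$ is a quaternion group of order eight, and $K\rtimes Q$ acts freely on $W^*$.
\end{lem}

\begin{proof}
For $\lambda,\mu\in\Pid$ one has $b(\lambda,\mu)/2\equiv\lambda\cdot\mu\pmod2$, so $K$ is a subgroup. It is central in $H$ because $b(\Pid,\Hur)\subset2\Z$. If $\lambda$ is a unit, then $[\lambda,\eta]^2=[2\lambda,-1]$ is congruent to $[0,-1]$ modulo $K$. Thus $H/K$ has order eight and has six elements of order four, so it is a quaternion group. It is generated by lifts of $1$ and $\zeta$.

For $\lambda\in\{1,\zeta\}$ and $q\in\{\qi,\qj,\qk\}$ one has $b(\lambda,q\lambda)=2\operatorname{Re}(q\qn)=-2$ and $|q\lambda-\lambda|^2=2$. Hence
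\[
[q\lambda,\eta]=[q\lambda-\lambda,-1]\,[\lambda,\eta],
\]
and the first factor lies in $K$. Therefore $Q$ acts trivially on $H/K$, so $K\rtimes Q$ is normal with quotient $G\cong H/K$.

Suppose that a nontrivial element of $K\rtimes Q$ fixes $(y,w)\in W^*$. Its linear part is nontrivial, so one of its powers acts on $\HH$ by $y\mapsto\lambda-y$. Then $y=\lambda/2$ with $\lambda\in\Pid\ssm2\Hur$, hence $|\lambda|^2\equiv2\pmod4$, and this power sends $w$ to $-w$. Thus $w=0$, which means that $p_r(\lambda)\in2\Eis$ for some $r$. This is impossible, since $q_r\lambda\in\Pid\ssm2\Hur$ and $p$ takes $1+\qi$, $1+\qj$, and $1+\qk$ to units.
\end{proof}

\begin{prop}\label{prop:Hirz}
Let $U=(K\rtimes Q)\bs W^*$, so that $\mathcal Y=G\bs U$. There is an abelian surface $A$ with elliptic subgroups $T_1,\dots,T_4$ such that the following hold.
\begin{enumerate}
\item $T_r\cdot T_s=1$ for $r\neq s$, and $U$ is the complement of the proper transforms of the $T_r$ in the blowup of $A$ at the origin.
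\item $G$ acts on $A$ by group automorphisms. Its center acts as $\{\pm1\}$, and $G/\{\pm1\}$ permutes the $T_r$ simply transitively.
\item $U$ is a complex hyperbolic manifold with $\chi(U)=1$, and each of its four cusps has cross-section $N_1$.
\end{enumerate}
In particular, $\Gamma$ is a lattice in $\PU(2,1)$ with one cusp, and $\mathcal Y$ has orbifold Euler characteristic $1/8$.
\end{prop}

\begin{proof}
The surface $K\bs W^*$ is a double cover of a four-torus with four punctures. It is branched along four disjoint two-tori, each with four punctures. Its Euler characteristic is thus $2(-4)+16=8$, and $\chi(U)=1$.

Let $\wt W$ be the resolution of $W$ obtained by blowing up $\Hur$ in $\HH$. The exceptional curve over the origin is the genus one curve $w^2=p_1p_2p_3p_4$ in $\PP(1,1,2)$. It has self-intersection $-2$, and its stabilizer in $K\rtimes Q$ is $Q$. The element $-1\in Q$ fixes this curve pointwise.

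An element $q\in Q$ of order four fixes no point of this curve. Indeed, a fixed point would lie over an eigenvector $y$ of $q$. No $p_r$ vanishes at $y$, since $q$ permutes the kernels of the $p_r$ freely. Then $w\neq0$, and $q$ sends $(y,w)$ to $(\pm iy,w)\sim(y,-w)$.

It follows that $X_0=(K\rtimes Q)\bs\wt W$ is a smooth projective surface with $\chi(X_0)=1$. The complement of $U$ in $X_0$ consists of four disjoint genus one curves $T_r'$, indexed by $\Hur/\Pid$. Each has self-intersection $2^2(-2)/8=-1$.

Let $F\subset X_0$ be the closure of the image of the curve $w=0$ in $W^*$. The group $\Pid\rtimes Q$ is transitive on the lines of $\mathcal A$, and the stabilizer of $\ker p$ is $2\Z[\zeta]\rtimes\{\pm1\}$. Thus $F$ is a smooth rational curve. The four branches of $w=0$ at the origin are permuted freely by $Q/\{\pm1\}$, so $F$ meets each $T_r'$ once, transversally.

The constant holomorphic $2$-form on $\HH$ is $Q$-invariant. On $\wt W$ it vanishes simply along the ramification curve of the double cover and along the exceptional curves, and the exceptional curves form the ramification divisor of $\wt W\to X_0$. Therefore $K_{X_0}=F$, and adjunction gives $F^2=-1$.

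Contracting $F$ produces a smooth projective surface $A$ with trivial canonical bundle and Euler characteristic zero, that is, an abelian surface. Take the image of $F$ as origin. The images $T_r$ of the $T_r'$ then satisfy (1). The group $G$ acts faithfully on $A$ and fixes the origin, so its central involution acts as $-1$. It permutes the $T_r$ through the translation action of $\Hur/\Pid$ on itself. This proves (2).

Finally, set $D=\sum T_r'$. The divisor $K_{X_0}+D=F+D$ has degree three on $F$ and degree zero on each $T_r'$. It has positive degree on every other irreducible curve, since $\sum T_r$ is ample. Its square is $3=3\chi(U)$, so Theorem \ref{thm:Kob} gives (3).
\end{proof}

The surface $U$ is the example of Hirzebruch \cite{Hirzebruch}. What matters here is that $\mathcal Y$ has two descriptions. The one in terms of $\HH$ produces the manifold with cross-section $N_4$, and the one in terms of $A$ produces its covers.

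\subsection{The fiber product}\label{ssec:Fiber}

Set $y_0=(1+\qj)/2$ and
\[
L=\{a+b\qi+c\qj+d\qk:\ a,b,c,d\in\Z,\ a\equiv b,\ c\equiv d\pmod2\}.
\]
The lattice $L$ is $Q$-invariant and has index eight in $\Hur$. Since $y_0=(1-\qj)^{-1}$, one has $(1-q)y_0\in\Hur$ for all $q\in Q$. Hence the maps
\[
y\longmapsto y_0+q(y-y_0)+\lambda,\qquad q\in Q,\ \lambda\in L,
\]
form a subgroup $\Pi$ of index eight in $\Hur\rtimes Q$.

\begin{lem}\label{lem:Transitive}
The group $\Pi$ acts simply transitively on $\Hur$.
\end{lem}

\begin{proof}
Since $2y_0=1+\qj\notin L$, the map $y\mapsto-y$ is not in $\Pi$. Thus $\Pi$ meets the stabilizer $Q$ of the origin trivially. The order of $Q$ equals the index of $\Pi$, and the lemma follows.
\end{proof}

Define $t_r(y)=p_r(y-y_0)$. Since $p_r(y_0)\equiv p(y_0)=\omega^2/2$ modulo $\Eis$, the arrangement is
\[
\mathcal A=\bigcup_rt_r^{-1}(\Sigma),\qquad\Sigma=\omega^2/2+\Eis.
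\]
Let $L_1=p(L)=\Z+2\omega\Z$, and let $\Delta=L_1\rtimes\{\pm1\}$ act on $\C$. As $\omega^2\notin L_1$, the set $\Sigma$ is the disjoint union of the two cosets $\pm\omega^2/2+L_1$.

Let $\wp$ be the Weierstrass function of $L_1$, and let $C\to\C$ be the Riemann surface of the function $v$ defined by
\[
v^2=\frac{\wp(t)-\wp(\omega^2/2)}{\wp(t)-\wp(1/2)} .
\]
The right side has simple zeros on $\Sigma$, double poles on $1/2+L_1$, and no other zeros or poles. Thus $C$ is a double cover of $\C$ branched exactly over $\Sigma$. Lift the action of $\Delta$ to $C$ by $(t,v)\mapsto(\pm t+\ell,\pm v)$, with the same sign in both coordinates. For $\ell\in L_1$, the value of $v$ over $\ell/2$ is finite and nonzero unless $\ell\in1+2L_1$. Therefore:
\begin{equation}\label{eq:Free}
\text{the lift of }t\mapsto\ell-t\text{ has no fixed point on }C\text{ unless }\ell\in1+2L_1 .
\end{equation}

Consider the fiber product
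\[
S=\{(y,c_1,\dots,c_4)\in\HH\times C^4:\ c_r\text{ lies over }t_r(y)\}.
\]
This is a $(\Z/2)^4$ cover of $\HH$ branched along $\mathcal A$. Its part $S^*$ over $\HH\ssm\Hur$ is smooth.

For $g\in\Pi$ and each $r$, there are a unique index $s$ and a unique $\delta\in\Delta$ with $t_r\circ g=\delta\circ t_s$. Let $g$ act on $S$ by sending $y$ to $g(y)$ and placing $\delta(c_s)$ in the $r$th slot. By uniqueness of $s$ and $\delta$, this defines an action of $\Pi$.

\begin{lem}\label{lem:Free}
The action of $\Pi$ on $S$ is free.
\end{lem}

\begin{proof}
If a nontrivial element has a fixed point, then so does one of its powers of the form $y-y_0\mapsto\lambda-(y-y_0)$, where $\lambda=a+b\qi+c\qj+d\qk\in L$. This power acts on $c_r$ by the lift of $t\mapsto p_r(\lambda)-t$. By \eqref{eq:Free}, all four of the numbers
\begin{align*}
p_1(\lambda)&=(b-c)+(d-c)\omega, & p_2(\lambda)&=(a+d)+(c+d)\omega,\\
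p_3(\lambda)&=(d-a)-(a+b)\omega, & p_4(\lambda)&=-(b+c)+(a-b)\omega
\end{align*}
lie in $1+2L_1=1+2\Z+4\omega\Z$. From $d-c\equiv c+d\equiv0\pmod4$ it follows that $c$ is even. From $a+b\equiv a-b\equiv0\pmod4$ it follows that $b$ is even. But $b-c$ must be odd, a contradiction.
\end{proof}

\begin{thm}\label{thm:Four}
The quotient $M_1=\Pi\bs S^*$ is a one-cusped complex hyperbolic manifold with cusp cross-section $N_4$ and Euler characteristic $16$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:Free}, $M_1$ is a manifold. It is an orbifold cover of $\mathcal Y$ of degree $16\cdot8=128$, so by Proposition \ref{prop:Hirz} it is complex hyperbolic with Euler characteristic $16$.

Near the fiber over the origin, $S$ has equations $v_r^2=p_r(y)$ for suitable local coordinates $v_r$ on $C$. Eliminating $y$ leaves two linear relations among $v_1^2,\dots,v_4^2$. Any two of the $p_r$ are independent, so these quadrics meet in a smooth curve of genus one and degree four in $\PP^3$. Thus $S$ is locally the cone over this curve, and its link is $N_4$. By Lemma \ref{lem:Transitive}, $M_1$ has exactly one end, and that link is its cross-section.
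\end{proof}

\section{The proof of Theorem \ref{thm:Tech}(1)}\label{sec:Odd}

Retain the notation of Proposition \ref{prop:Hirz}, and set
\[
\Lambda=\pi_1(A),\qquad\Lambda_1=\pi_1(T_1).
\]
Take $P$ to be the cusp group at $T_1$, and let $N=P\cap\pi_1(U)$. Then $e(N)=1$, the center of $N$ is generated by a meridian $z$ of $T_1$, and $N/\langle z\rangle=\Lambda_1$. Moreover, $N$ has index two in $P$, and the elements of $P\ssm N$ act on $\Lambda_1$ as $-1$. Fix an odd integer $m\ge3$.

\begin{lem}\label{lem:Complement}
There is a $G$-submodule $R\subset\Lambda/m\Lambda$ that is complementary to $\Lambda_1/m\Lambda_1$ and on which $G$ acts with determinant one.
\end{lem}

\begin{proof}
It suffices to treat the case where $m$ is a power of an odd prime $\ell$. Since the center of $G$ acts as $\{\pm1\}$, the group $\Lambda/m\Lambda$ is a module over the Hamilton quaternions modulo $m$. That ring is $\mathrm M_2(\Z/m)$, with $G$ contained in $\SL_2(\Z/m)$. Hence $\Lambda/m\Lambda\cong I\otimes(\Z/m)^2$, where $I$ is the standard module.

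The submodules $I\otimes c$ with $c$ primitive reduce modulo $\ell$ to $\ell+1\ge4$ planes, any two of which meet trivially. It is enough to show that at most two of these planes meet $\Lambda_1/\ell\Lambda_1$ nontrivially.

Let $g_1,g_2$ generate $G$, so $g_1^2=g_2^2=-1$ and $g_1g_2=-g_2g_1$. Since $T_r\cdot T_s=1$ for $r\neq s$, any two of $\Lambda_1$, $g_1\Lambda_1$, and $g_2\Lambda_1$ are complementary in $\Lambda$. There are thus $\alpha,\beta\in\GL(\Lambda_1)$ with
\[
g_2u=\alpha u+g_1\beta u,\qquad u\in\Lambda_1 .
\]
Expanding $g_2^2u=-u$ gives $\alpha^2+\beta^2=-1$. Therefore $\det(\alpha^2)=\det(1+\alpha^2)=1$, so $\alpha^2$ has characteristic polynomial $x^2+x+1$. This makes $\Lambda_1$ a free $\Eis$-module of rank one, and it follows that $\alpha$ is not scalar modulo $\ell$.

Suppose that a nonzero $u\in\Lambda_1/\ell\Lambda_1$ lies in a $G$-invariant plane. That plane is spanned by $u$ and $g_1u$, and it contains $g_2u$. Hence $u$ is an eigenvector of $\alpha$. As $\alpha$ has at most two eigenlines, the lemma follows.
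\end{proof}

\begin{prop}\label{prop:Heis}
There is a $\Gamma$-set of cardinality $m^3$ on which $N$ acts transitively, with point stabilizer $N''$ satisfying $e(N'')=m$.
\end{prop}

\begin{proof}
Consider the divisor $D=T_1+T_2-T_3-T_4$ on $A$. By Proposition \ref{prop:Hirz}(2), there is a nontrivial character $\epsilon:G\to\{\pm1\}$, trivial on the center, with $g^*D=\epsilon(g)D$. Let $\mathcal L^\times$ be the complement of the zero section in $\mathcal O_A(D)$, and let $s$ be a rational section with divisor $D$. The multiplicity of $D$ at the origin is zero, so $s$ defines a holomorphic map $U\to\mathcal L^\times$.

Each $g\in G$ has a unique lift to $\mathcal L^\times$ that preserves the graph of $s$ and intertwines multiplication by $c\in\C^*$ with multiplication by $c^{\epsilon(g)}$. These lifts form an action of $G$ for which $s$ is equivariant.

The group $\mathcal H=\pi_1(\mathcal L^\times)$ is a central extension of $\Lambda$ by $\Z$. Passing to orbifold fundamental groups, $s$ gives a homomorphism from $\Gamma$ to an extension of $G$ by $\mathcal H$. It takes $N$ into $\mathcal H$. It takes $z$ to a generator of the central $\Z$, because $s$ has a simple zero along $T_1$.

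Let $\mathcal H_m$ be the quotient of $\mathcal H$ by the subgroup generated by $m$th powers. Since $m$ is odd, $\mathcal H_m$ is a central extension of $\Lambda/m\Lambda$ by $\Z/m$. The Schur--Zassenhaus theorem now gives a homomorphism
\[
\Gamma\longrightarrow\mathcal H_m\rtimes G .
\]
The image of $N$ is the full preimage $\mathcal N\subset\mathcal H_m$ of $\Lambda_1/m\Lambda_1$, which has order $m^3$.

The group $G$ acts on the central $\Z/m$ by $\epsilon$. The commutator pairing $B$ on $\Lambda/m\Lambda$ therefore satisfies
\[
B(gu,gu')=\epsilon(g)B(u,u').
\]
Let $R$ be as in Lemma \ref{lem:Complement}. It is free of rank two and $G$ acts on it with determinant one, so every alternating form on $R$ is $G$-invariant. Taking $g$ with $\epsilon(g)=-1$ shows that $B$ vanishes on $R$.

The central involution $\iota\in G$ acts as $-1$ on $\Lambda/m\Lambda$ and trivially on the central $\Z/m$. Since $m$ is odd, each $u\in\Lambda/m\Lambda$ has a unique lift $\wt u\in\mathcal H_m$ that is inverted by $\iota$. The lifts of elements of $R$ commute, so by uniqueness they form a subgroup $\wt R\cong R$. This subgroup is $G$-invariant because $\iota$ is central.

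The subgroup $\wt R\rtimes G$ has index $m^3$ in $\mathcal H_m\rtimes G$, and it meets $\mathcal N$ trivially. Hence $\mathcal N$ acts simply transitively on its cosets. The stabilizer $N''$ is the kernel of $N\to\mathcal N$, which has index $m^3$ and meets the center of $N$ in $\langle z^m\rangle$. Lemma \ref{lem:Euler} gives $e(N'')=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tech}(1)]
The case $m=1$ is Theorem \ref{thm:Four}, so assume $m\ge3$. The $\Gamma$-set defining $M_1$ has cardinality $128$, and $P$ acts transitively on it with stabilizer $N'\cong\pi_1(N_4)$. A nilpotent subgroup of finite index in $P$ cannot contain an element acting as $-1$ on $\Lambda_1$. Thus $N'$ is a subgroup of $N$, of index $64$.

Take the product of this $\Gamma$-set with the one in Proposition \ref{prop:Heis}. The cardinalities are coprime, so $P$ is transitive on the product. The associated cover is therefore a one-cusped cover of $M_1$ of degree $m^3$. Its cusp group is $N'\cap N''$, which has Euler number $4m$ by Lemma \ref{lem:Euler}.
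\end{proof}

\section{The proof of Theorem \ref{thm:Tech}(2)}\label{sec:Twelve}

This section is independent of \S\ref{sec:Four} and \S\ref{sec:Odd}, and some letters are reused.

\subsection{A bielliptic orbifold}

Set $\theta=\omega-1$ and $\Eis'=\theta^{-1}\Eis$. Multiplication by $\omega$ is trivial on $\Eis'/\Eis\cong\Z/3$. Let $\Psi$ be the group of affine maps of $\C^2$ generated by the translations $\Eis^2$ and
\[
\gamma(x,y)=(x+\theta^{-1},\ \omega y+\theta^{-1}).
\]
It acts freely, and $B=\Psi\bs\C^2$ is a bielliptic surface. Let $\kappa:\Psi\to\Z/3$ be the homomorphism with kernel $\Eis^2$ and $\kappa(\gamma)=1$. The following unions of lines are $\Psi$-invariant:
\[
T=\bigcup_{k=0}^2\{y-\omega^kx\in\Eis\},\qquad V_1=\{x\in\Eis'\},\qquad V_2=\{y\in\Eis'\}.
\]
The same letters denote their images in quotients of $\C^2$, and $V=V_1+V_2$.

Five of these lines pass through each point $(x,y)\in(\Eis')^2$ with $x\equiv y$ modulo $\Eis$, and these points form one $\Psi$-orbit. The only other intersections are ordinary crossings of $V_1$ and $V_2$ at the remaining points of $(\Eis')^2$, which form two orbits.

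Let $\wt B$ be the blowup of $B$ at the fivefold point, with exceptional curve $F$. The proper transforms $T',V_1',V_2'$ are smooth irreducible curves of genus one, and $T'$ is disjoint from $V'=V_1'+V_2'$. Their intersection numbers are
\[
T'^2=-3,\quad V_r'^2=-1,\quad V_1'\cdot V_2'=2,\quad F\cdot T'=3,\quad F\cdot V_r'=1.
\]

Let $\mathcal Z$ be the orbifold $\wt B\ssm T'$ with weight two along $V'$. Write $\Gamma$ for its fundamental group, which maps onto $\Psi$, and $P$ for the group of its end. Then $e(P)=3$, the center of $P$ is generated by a meridian $z$ of $T'$, and the image of $P$ in $\Psi$ is $\{(\lambda,\lambda):\lambda\in\Eis\}$.

\begin{lem}\label{lem:Bielliptic}
Let $M\to\mathcal Z$ be a finite orbifold cover, where $M$ is a connected manifold and $z$ acts trivially on the fiber. Then $M$ is a complex hyperbolic manifold whose Euler characteristic is $3/2$ times the degree, and $\pi_1(M)$ lifts to $\SU(2,1)$.
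\end{lem}

\begin{proof}
The cover extends to a finite map $X\to\wt B$ from a smooth projective surface, unramified over $T'$. If $D$ is the preimage of $T'$, then $K_X+D$ is the pullback of
\[
\mathcal K=K_{\wt B}+T'+\tfrac12V'\equiv F+T'+\tfrac12V'.
\]
This class has degree $3$ on $F$, degree $0$ on $T'$, and degree $3/2$ on each $V_r'$. It has positive degree on every other irreducible curve, since $V$ is ample on $B$. Its square is $9/2$. The orbifold Euler characteristic of $\mathcal Z$ is $1+\frac12\cdot4-\frac34\cdot2=\frac32$, so Theorem \ref{thm:Kob} applies.

Let $f:\C\to\PP^1$ be the quotient by $\Eis\rtimes\langle\omega\rangle$. It ramifies, with index three, exactly on $\Eis'$. There is a M\"obius transformation $\mu$ of order three with $f(t+\theta^{-1})=\mu(f(t))$. Hence the meromorphic form
\[
\frac{df(x)\wedge df(y)}{(f(x)-f(y))^2}
\]
is $\Psi$-invariant. Its divisor on $B$ is $2V-2T$, so its divisor on $\wt B\ssm T'$ is $2V'-F$. On $M$ its divisor is $5V_M-F_M$, where $V_M$ and $F_M$ are the reduced preimages of $V'$ and $F$.

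The form $dx\wedge dy$ is a section of the canonical bundle twisted by a flat line bundle whose monodromy factors through $\kappa$. Since $\kappa$ factors through the free abelian group $\Eis'$ of translations of $x$, this flat bundle has trivial first Chern class. The divisor of $dx\wedge dy$ on $M$ is $V_M+F_M$.

Adding the two divisors gives $2c_1(K_M)=6[V_M]$. Thus $c_1(K_M)$ is divisible by three, and $\pi_1(M)$ lifts.
\end{proof}

\subsection{The covers}

Write the alternating group on four letters as $J\rtimes\Z/3$ with $J\cong(\Z/2)^2$.

\begin{lem}\label{lem:A4}
There is a homomorphism $\Gamma\to J\rtimes\Z/3$ lifting $\kappa$ that is trivial on $P$ and maps every local group of $\mathcal Z$ injectively into $J$.
\end{lem}

\begin{proof}
The map $f$ has three critical values, indexed by the classes $a\in\Eis'/\Eis$, and $\mu$ permutes them cyclically. Let $\PP^1\to\PP^1$ be the $J$ cover branched over these values, and let $j_a\in J$ be the monodromy around the value indexed by $a$. The $j_a$ are the three involutions of $J$. The map $\mu$ lifts to the cover, extending the action of $J$ to an action of $J\rtimes\Z/3$.

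Divide the product of two copies of this cover by the diagonal action of $J$. The result is a cover of $\PP^1\times\PP^1$ with group $(J\times J)/J\cong J$. It carries an action of $J\rtimes\Z/3$ lifting $(\mu,\mu)$, and it has a section over the diagonal.

The map $(x,y)\mapsto(f(x),f(y))$ is equivariant with respect to $\kappa$, so pulling back gives a homomorphism
\[
\pi_1(B\ssm V)\longrightarrow J\rtimes\Z/3
\]
lifting $\kappa$. A meridian of a line $x=t$ or $y=t$, with $t\in\Eis'$ in the class $a$, maps to $j_a^3=j_a$.

At the fivefold point the two branches of $V$ have the same class. Thus the meridian of $F$ maps to $j_a^2=1$, and the homomorphism induces one on $\Gamma$ that kills $z$. At the two crossings of $V_1'$ and $V_2'$ the classes differ, so the local groups there map isomorphically onto $J$. Finally, $T$ maps into the diagonal, over which the cover has a section, and $\kappa(P)=0$. Hence $P$ has trivial image.
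\end{proof}

Take the fixed point of $y\mapsto\omega y+\theta^{-1}$ as origin on the $y$-line. The action of $\Psi$ on that line is then a homomorphism $\Psi\to\Eis\rtimes\Z/3$. Combining it with Lemma \ref{lem:A4} gives
\[
\rho:\Gamma\longrightarrow(J\times\Eis)\rtimes\Z/3 .
\]
Here $\rho(P)=0\times\Eis$, $\rho(z)=1$, and the local groups map injectively into $J\times0$.

Choose a $\Z/3$-equivariant surjection $\phi:\Eis\to J$, which has kernel $2\Eis$. For $k\ge0$ set
\[
L_k=\{(\phi(\lambda),2^k\lambda):\lambda\in\Eis\},\qquad\Gamma_k=\rho^{-1}(L_k\rtimes\Z/3).
\]

\begin{prop}\label{prop:Powers}
For each $k\ge0$, the group $\Gamma_k$ has index $4^{k+1}$ in $\Gamma$ and is the fundamental group of a one-cusped complex hyperbolic manifold with cross-section of Euler number $12\cdot4^k$. For $k\ge1$, this manifold has a one-cusped double cover with cross-section of Euler number $6\cdot4^k$.
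\end{prop}

\begin{proof}
One has
\[
L_k\cap(J\times0)=0,\qquad L_k+(0\times\Eis)=J\times\Eis,\qquad L_k\cap(0\times\Eis)=0\times2^{k+1}\Eis .
\]
By the first equality, the local groups act freely on the $4^{k+1}$ cosets of $L_k\rtimes\Z/3$. By the second, $P$ acts transitively on them. The element $z$ acts trivially. The first statement now follows from Lemmas \ref{lem:Bielliptic} and \ref{lem:Euler}.

For $k\ge1$, the image of $\Gamma_k$ in $\Psi$ lies in the subgroup $\Psi_1$ generated by $\Eis\times2\Eis$ and $\gamma$. Let $B_1=\Psi_1\bs\C^2$.

On $\C^2/\Eis^2$, let $f_1$ and $f_2$ be the classes of the curves $x=0$ and $y=0$. Since $1+\omega+\omega^2=0$, the class of $T$ is $3f_1+3f_2$. The class of $T+V_1$ is then $6f_1+3f_2$. Its pullback to $\C^2/(\Eis\times2\Eis)$ is divisible by two, because $f_2$ pulls back to four parallel curves. This last surface covers $B_1$ with odd degree, so the class of $T+V_1$ vanishes in $H^2(B_1,\Z/2)$.

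The divisor $T+V_1$ has multiplicity four at every fivefold point. Its proper transform therefore also vanishes modulo two on the blowup of $B_1$ at those points. The resulting double cover, branched along this proper transform, defines a homomorphism $\Gamma_k\to\Z/2$ that is nontrivial on $z$. Its kernel gives a one-cusped double cover. By Lemma \ref{lem:Euler} with $w=2$, the Euler number is halved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tech}(2)]
Write $d=2^nm$ with $m$ odd. Proposition \ref{prop:Powers} provides a one-cusped manifold cover of $\mathcal Z$ with Euler number $12\cdot2^n$, whose degree is a power of two. If $n$ is even, take $k=n/2$, so the Euler characteristic is $6\cdot2^n$. If $n$ is odd, take the double cover for $k=(n+1)/2$, so the Euler characteristic is $24\cdot2^n$.

The action on the $x$-line gives a homomorphism $\Gamma\to\Eis'$ that maps $P$ onto $\Eis$. Since $\Eis'=\Z\theta^{-1}\oplus\Z$, projection to the second summand gives a homomorphism $\Gamma\to\Z$ that is surjective on $P$ and kills $z$. Let $\Gamma$ act on $\Z/m$ through this homomorphism, and take the product with the $\Gamma$-set defining the manifold above.

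The cardinalities are coprime, so the result is a one-cusped cover of that manifold of degree $m$. Its Euler number is $12\cdot2^nm=12d$ by Lemma \ref{lem:Euler}. Its fundamental group is a subgroup of $\Gamma_k$, so it lifts to $\SU(2,1)$ by Lemma \ref{lem:Bielliptic}.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:Main} and \ref{thm:SU}]
The two parts of Theorem \ref{thm:Tech} give the two cases of Theorem \ref{thm:Main}. In Theorem \ref{thm:SU}, necessity is Lemma \ref{lem:Twelve} and sufficiency is Theorem \ref{thm:Tech}(2).
\end{proof}

\end{document}
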